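\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ii}{\mathfrak i}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\ot}{\otimes}
\newcommand{\rel}{\nrightarrow}
\newcommand{\dn}{\mathord\downarrow}
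\newcommand{\tn}{\mathbin{\&}}
\DeclareMathOperator{\ls}{\overline{lim}}
\DeclareMathOperator{\li}{lim}
\DeclareMathOperator{\Gr}{Gr}

\title{The full maximum theorem for quantale-valued spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berge's maximum theorem asserts that the optimal value of a parametrised problem is continuous and that its set of solutions is upper hemi-continuous. Koudenburg generalised the first assertion to spaces whose convergence takes values in a quantale, under side conditions and for objectives that do not depend on the parameter. We prove both assertions, for objectives that do depend on the parameter, over every commutative completely distributive quantale.

The second assertion holds with a loss, which we determine exactly for integral quantales: it is a factor $3$ for approach spaces, and it vanishes only for frames. For weighted constraints we replace the side conditions by necessary and sufficient ones. For probabilistic approach spaces these come down to continuity of the t-norm.
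\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $J\colon A\rel B$ be a relation between topological spaces, and think of $J^\circ y=\{x\mid xJy\}$ as the set of choices that are feasible for the parameter $y$. A continuous objective $e\colon\Gr J\to[-\infty,\infty]$ on the graph of $J$ determines a value function $l$ and a solution relation $J^*$:
\[
ly=\sup_{x\in J^\circ y}e(x,y),\qquad\qquad xJ^*y\iff xJy\ \text{ and }\ e(x,y)=ly.
\]
Berge's maximum theorem \cite{Berge} makes two assertions when $y\mapsto J^\circ y$ is hemi-continuous with compact values: $l$ is continuous, and the set of solutions is compact and depends upper hemi-continuously on $y$.

Koudenburg \cite{K} treats $l$ as a Kan extension and proves four versions of the first assertion, relative to a monad on a double category. With the ultrafilter monad $U$ they apply to spaces whose convergence takes values in a quantale $\V$, such as approach spaces and probabilistic approach spaces, and they allow $J$ to be $\V$-valued too. He leaves two problems open: to let the objective depend on $y$, and to generalise the second assertion. Moreover his theorems on left Kan extensions, \cite[Theorems 7.8 and 7.9]{K}, assume that the monad preserves a certain Kan extension or composite. In his examples the hypotheses are verified only for discrete $J$, that is for ordinary relations. For probabilistic approach spaces they remain unverified, because it was not known whether $U$ preserves composition there. Hofmann and Reis \cite{HR} raise a closely related question.

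We solve both problems for quantale-valued spaces. Let $\V$ be commutative and completely distributive, let $J$ be an ordinary hemi-continuous relation between $\V$-valued pseudotopological spaces $(A,\alpha)$ and $(B,\beta)$, and let $e\colon\Gr J\to\V$ be continuous from above and below. Corollary~\ref{graph} states that, with no further hypothesis, $l$ is continuous from above and below and that $J^*$, which is now $\V$-valued, is closed with respect to
\[
\beta\ot\beta^{[2]},\qquad\text{where}\qquad v^{[2]}=\sup\{u\ot u\mid u\ll v\}.
\]
For approach spaces this is $3\beta$. One would like to have $\beta$ itself here, but Theorem~\ref{sharp} shows that the loss is optimal for every integral $\V$. The corollary comes from our main result, Theorem~\ref{main}, which covers $\V$-valued $J$ and more general targets.

For the first assertion we find the exact hypotheses. Compactness of the sets $J^\circ y$ is not needed: it is enough that $J$ is `$P$-closed', and this is necessary. Theorem~\ref{left} characterises the targets in which all left Kan extensions along such relations are continuous. The quantale $\V$ is one of them precisely if $\ot$ preserves down-directed infima, which happens precisely if $U$ preserves composition. For the quantale $\Delta_{\tn}$ of distance distribution functions this is the case precisely if the t-norm $\tn$ is continuous, which answers the questions above.

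The closest earlier work is \cite{K}, whose framework we use and whose proofs begin with the inequality that we generalise in Lemma~\ref{half}. For Hausdorff spaces, Feinberg, Kasyanov and Voorneveld \cite{FKV} prove both assertions with non-compact feasible sets. Our proof of the second assertion is a quantitative form of the convergence argument used there; see Remark~\ref{fkv}. The link between continuity of $\ot$ and preservation of composition is due to Hofmann \cite{H}, and continuity of convolution for continuous t-norms goes back to Schweizer and Sklar \cite[Section 7.2]{SS}. That continuous lattices appear as targets is to be expected from work of Scott \cite{Scott}, Wyler \cite{Wyler}, and Gutierres and Hofmann \cite{GH}.

Our results concern the ultrafilter monad and not arbitrary monads. For the second assertion some such restriction is unavoidable, since it fails for closure spaces (Example~\ref{closure}). Also, the class of targets that we determine is the one for $P$-closed relations. We do not determine the possibly larger class for $U$-closed relations, although we do decide when $\V$ belongs to it.

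\section*{Outline}

Section~\ref{spaces} recalls quantale-valued spaces and the relations between them. In Section~\ref{modules} we study the spaces that serve as targets, and decide when $U$ preserves composition. Section~\ref{kan} gives the necessary and sufficient conditions for continuity of Kan extensions. The full maximum theorem is proved in Section~\ref{full}, and its optimality in Section~\ref{optimal}. In Section~\ref{extreme} we turn to the existence of solutions and remove a hypothesis from the extreme value theorem of \cite{K}.

\section{Quantale-valued spaces}\label{spaces}

Throughout, $\V=(\V,\ot,k)$ is a completely distributive quantale with $k\ne\bot$. It need not be commutative until Section~\ref{full}. It is \emph{integral} if $k=\top$. We write $u\multimap-$ for the right adjoint of $u\ot-$, and $u\ll v$ if every subset whose supremum is above $v$ has an element above $u$. Complete distributivity means that $v=\sup\{u\mid u\ll v\}$ for all $v$. The operation $v^{[2]}=\sup\{u\ot u\mid u\ll v\}$ therefore satisfies $v^{[2]}=v\ot v$ if $\V$ is a chain, and in general
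\begin{equation}\label{square}
v\le\sup_i v_i\quad\Longrightarrow\quad v^{[2]}\le\sup_i v_i\ot v_i .
\end{equation}

We write $UI$ for the set of ultrafilters on $I$, $\iota i$ for a principal ultrafilter, and $f\ii$ for the image of $\ii\in UI$ under a map $f$. For $a\colon I\to\V$ put
\[
\li_\ii a=\sup_{S\in\ii}\inf_{i\in S}ai=\inf_{S\in\ii}\sup_{i\in S}ai .
\]
The two expressions agree \cite[Lemma 3.12]{K}, and give the limit in a compact Hausdorff topology on $\V$, the Lawson topology \cite{GHK}. From the second one we get
\begin{equation}\label{choice}
u\ll\li_\ii\sup_x a(-,x)\quad\Longrightarrow\quad\{i\mid u\le a(i,x)\text{ for some }x\}\in\ii ,
\end{equation}
since otherwise the limit is below a supremum of elements none of which is above $u$.

A \emph{$\V$-relation} $J\colon A\rel B$ is a map $A\times B\to\V$. Its reverse is $J^\circ$, and composition is $(J\odot H)(x,z)=\sup_yJ(x,y)\ot H(y,z)$. We call $J$ \emph{discrete} if its values are $\bot$ and $k$, and then identify it with an ordinary relation. The ultrafilter monad extends laxly to $\V$-relations \cite{CT03}, by
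\begin{equation}\label{UJ}
UJ(\fx,\fy)=\inf_{S\in\fx,\,T\in\fy}\ \sup_{S\times T}J=\sup\{\li_\fw J\mid \fw\in U(A\times B),\ \fw_A=\fx,\ \fw_B=\fy\}.
\end{equation}
Here $\fw_A$ and $\fw_B$ are the projections of $\fw$. In the second equality $\ge$ is clear. For $\le$, note that if $u\ll UJ(\fx,\fy)$ then the sets $(S\times T)\cap\{J\ge u\}$ lie in a common ultrafilter. One always has $UJ\odot UH\le U(J\odot H)$, and $U$ is called \emph{strict} if equality always holds.

By a \emph{space} we mean a $\V$-valued pseudotopological space: a set $A$ with a $\V$-relation $\alpha\colon UA\rel A$ such that $k\le\alpha(\iota x,x)$. A map $f\colon(A,\alpha)\to(B,\beta)$ is \emph{continuous} if $\alpha(\fx,x)\le\beta(f\fx,fx)$. Put $\delta(S,x)=\sup_{\fx\ni S}\alpha(\fx,x)$. The space is \emph{pretopological} if $\alpha(\fx,x)=\inf_{S\in\fx}\delta(S,x)$. It is \emph{topological} if moreover
\begin{equation}\tag{T}
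v\ot\delta(S^{(v)},x)\le\delta(S,x),\qquad\text{where }S^{(v)}=\{x'\mid v\le\delta(S,x')\}.
\end{equation}
By \cite{LT} a space is topological precisely if $U\alpha(\mathfrak X,\fx)\ot\alpha(\fx,x)\le\alpha(\mu\mathfrak X,x)$ always holds, where $\mu$ is the multiplication of $U$. For $\V=\mathsf2$, for $([0,\infty],\ge,+)$ and for $\Delta_{\tn}$ these are the ordinary topological spaces, the approach spaces and the probabilistic approach spaces.

For $u\in\V$ let $\N_u(x)$ be the filter of those sets that belong to every $\fx$ with $u\le\alpha(\fx,x)$.

\begin{lemma}\label{nbhd}
A space is pretopological precisely if, for all $u$, $\fx$ and $x$, the inclusion $\N_u(x)\subseteq\fx$ implies $u\le\alpha(\fx,x)$.
\end{lemma}
\begin{proof}
The inclusion says that each $S\in\fx$ belongs to some $\fx'$ with $u\le\alpha(\fx',x)$. This implies $u\le\inf_{S\in\fx}\delta(S,x)$, and it is implied by $u\ll\inf_{S\in\fx}\delta(S,x)$.
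\end{proof}

\begin{example}\label{test}
Given a proper filter $\F$ on a set $X$ and $u\in\V$, let $X_{\F,u}$ be the set $X\sqcup\{\omega\}$ with $\alpha(\iota x,x)=k$ for all $x$, with $\alpha(\fx,\omega)=u$ for all $\fx\supseteq\F$, and with value $\bot$ otherwise. It is pretopological by the lemma. Here $\delta(S,x)$ is the join of $k$, if $x\in S$, and of $u$, if $x=\omega$ and $S$ meets every member of $\F$. If $v\neq\bot$ and $S^{(v)}$ meets every member of $\F$, then so does $S$, and $v\le k$. Axiom (T) follows, so $X_{\F,u}$ is topological.
\end{example}

\begin{definition}[{\cite[Section 6]{K}}]
A $\V$-relation $J\colon(A,\alpha)\rel(B,\beta)$ is called
\begin{itemize}[label=-]
\item \emph{$U$-open} if $\alpha\odot J\le UJ\odot\beta$;
\item \emph{$U$-closed} if $UJ\odot\beta\le\alpha\odot J$;
\item \emph{$P$-closed} if $UJ(\fx,\fy)\ot\beta(\fy,y)\le\sup_x\delta(S,x)\ot J(x,y)$ for all $\fx$, $\fy$, $y$ and $S\in\fx$.
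\end{itemize}
\end{definition}

The last condition agrees with the one in \cite{K} by \cite[Proposition 3.7(b)]{K}. It is implied by $U$-closedness. Between ordinary topological spaces, $P$-closed means that images of closed sets are closed, and $U$-closed means that in addition each $J^\circ y$ is compact.

A space $(M,\nu)$ that is also a $\V$-category is \emph{modular} if
\begin{equation}\tag{M}
UM(\fv,\fv')\ot\nu(\fv',z)\ot M(z,z')\le\nu(\fv,z').
\end{equation}
It is \emph{normalised} if $\nu(\iota z,z')=M(z,z')$, and \emph{$U$-cocomplete} if $\nu(\fv,z)=M(m\fv,z)$ for some map $m\colon UM\to M$. We order $M$ by putting $z\le z'$ if $k\le M(z,z')$. By (M), maps $f,g\colon I\to M$ satisfy
\begin{equation}\label{mono}
f\le g\quad\Longrightarrow\quad\nu(g\ii,z)\le\nu(f\ii,z).
\end{equation}
A map $l\colon B\to M$ is the \emph{left Kan extension} of $d\colon A\to M$ along $J\colon A\rel B$ if
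\[
M(ly,z)=\inf_xJ(x,y)\multimap M(dx,z),
\]
and right Kan extensions are dual \cite[Proposition 2.2]{K}. In \cite{K} the spaces $A$ and $B$ are $\V$-categories too. This affects neither the formula nor continuity, so we take them to be discrete categories.

\section{Modules as targets}\label{modules}

A \emph{module} is a complete lattice $M$ with a right action $z\cdot u$ of $\V$ that preserves suprema in each variable. It is a $\V$-category, with
\[
u\le M(z,z')\iff z\cdot u\le z'\iff z\le z'/u,
\]
where $-/u$ is the right adjoint of $-\cdot u$. Modules are exactly the separated cocomplete $\V$-categories. The left Kan extension of $d\colon A\to M$ and the right Kan extension of $e\colon B\to M$ along $J\colon A\rel B$ always exist, and are given by
\[
ly=\sup_x dx\cdot J(x,y)\qquad\text{and}\qquad rx=\inf_y ey/J(x,y).
\]

\begin{definition}
A \emph{target} is a module $M$ with a modular pretopological structure $\nu$. We consider two axioms on $(M,\nu)$.
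\begin{itemize}
\item[(N)] Each filter $\N_u(z)$ has a base of principal downsets $\dn w$.
\item[(A)] If $\li_\ii a\ot u\le\nu(f\ii,z)$ then $u\le\nu((f\cdot a)\ii,z)$, for all $\ii\in UI$, $f\colon I\to M$, $a\colon I\to\V$, $u\in\V$ and $z\in M$.
\end{itemize}
\end{definition}

The filters $\N_u(z)$ of a target are proper, because $\nu(\iota\bot,z)=\top$ by (M).

Every module carries a canonical convergence. For $f\colon I\to M$ put $\ls_\ii f=\inf_{S\in\ii}\sup fS$, write $\ls\fv$ when $f$ is the identity, and define
\[
\nu^+(\fv,z)=M(\ls\fv,z).
\]
For $M=\V$ this is the space $\V_\multimap$ of \cite[Example 5.7]{K}. For $S,T\in\ii$ we have $\ls_\ii f\cdot\inf aS\le\sup_{S\cap T}f\cdot\inf aS\le\sup_T(f\cdot a)$, so that
\begin{equation}\label{lax}
\ls_\ii f\cdot\li_\ii a\le\ls_\ii(f\cdot a).
\end{equation}

We call the action \emph{continuous} if it preserves down-directed infima in each variable. An element $w$ is \emph{way above} $z$ if every down-directed set with infimum below $z$ meets $\dn w$. The lattice $M$ is \emph{dually continuous} if each element is the infimum of those way above it. Completely distributive lattices, such as $\V$, are dually continuous \cite{GHK}.

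\begin{proposition}\label{targets}
Let $M$ be a module.
\begin{enumerate}
\item The space $(M,\nu^+)$ is modular, normalised and $U$-cocomplete.
\item It satisfies \textup{(A)} precisely if \eqref{lax} is always an equality, and precisely if the action is continuous.
\item If $M$ is dually continuous then $(M,\nu^+)$ is a target satisfying \textup{(N)}.
\item Conversely, if a normalised $U$-cocomplete target $(M,\nu)$ satisfies \textup{(N)}, then $M$ is dually continuous and $\nu=\nu^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a). Apply \eqref{lax} on $M\times M$, with $f$ the first projection and $a=M(-,-)$. By \eqref{UJ} this gives $UM(\fv,\fv')\le M(\ls\fv,\ls\fv')$, and hence (M). The rest is clear.

Part (b). Axiom (A) says that $\ls_\ii f\cdot\li_\ii a\cdot u\le z$ implies $\ls_\ii(f\cdot a)\cdot u\le z$. This is equivalent to the reverse of \eqref{lax}. If the action is continuous, the reverse inequality follows from $\ls_\ii(f\cdot a)\le\sup fS\cdot\sup aT$ by taking infima over $S,T\in\ii$. For the converse, given a down-directed set $D$, choose $\ii_D\in UD$ containing all the sets $D\cap\dn v$ with $v\in D$. Then $\ls_{\ii_D}g=\inf gD$ for every monotone $g$. So equality in \eqref{lax}, with one of $f$ and $a$ constant, gives continuity of the action.

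Part (c). We have $u\le\nu^+(\fv,z)$ precisely if $\ls\fv\le z/u$. Since $\{\sup S\mid S\in\fv\}$ is down-directed, this holds precisely if $\dn w\in\fv$ for all $w$ way above $z/u$. These sets $\dn w$ form a filter base, which thus generates $\N_u(z)$. Now use Lemma~\ref{nbhd}.

Part (d). Let $\nu(\fv,z)=M(m\fv,z)$. If $S\in\fv$ then $k\le\nu(\fv,\sup S)$ by \eqref{mono}, so $m\fv\le\ls\fv$. Put $W(z)=\{w\mid\dn w\in\N_k(z)\}$. Its elements are above $z$. By (N) the principal ultrafilter at $\inf W(z)$ contains $\N_k(z)$, so $\inf W(z)\le z$ by Lemma~\ref{nbhd} and normality. Thus $z=\inf W(z)$. Since $\fv\supseteq\N_k(m\fv)$, we get $\ls\fv\le\inf W(m\fv)=m\fv$, and so $\nu=\nu^+$. Finally, let $w\in W(z)$ and let $D$ be down-directed with $\inf D\le z$. Then $k\le\nu^+(\ii_D,z)$, so $\dn w$ meets $D$. Hence $w$ is way above $z$.
\end{proof}

We say that $\ot$ is \emph{continuous} if the action of $\V$ on itself is. The `if' part of the next statement is found in \cite{H}.

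\begin{proposition}\label{strict}
The extension $U$ is strict if and only if $\ot$ is continuous.
\end{proposition}
\begin{proof}
Let $\ot$ be continuous, let $J\colon A\rel B$ and $H\colon B\rel E$, and let $u\ll\li_\fw(J\odot H)$ with $\fw\in U(A\times E)$. By \eqref{choice} there is a map $g$ into $B$, defined on a member of $\fw$, with $u\le J(x,g(x,z))\ot H(g(x,z),z)$. By Proposition~\ref{targets}(b) and \eqref{UJ} we obtain $u\le UJ(\fw_A,g\fw)\ot UH(g\fw,\fw_E)$. So $U$ is strict.

Conversely, regard $f\colon I\to\V$ as a $\V$-relation $\{*\}\rel I$ and $a\colon I\to\V$ as a diagonal $\V$-relation $I\rel I$. Strictness for this pair says that $\li_\ii(f\ot a)=\li_\ii f\ot\li_\ii a$.
\end{proof}

Recall that, for a left-continuous t-norm $\tn$, the quantale $\Delta_{\tn}$ consists of the maps $\phi\colon[0,\infty]\to[0,1]$ with $\phi(t)=\sup_{s<t}\phi(s)$. Its multiplication and infima are given by
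\[
(\phi\ot\psi)(t)=\sup_{r+r'\le t}\phi(r)\tn\psi(r')\qquad\text{and}\qquad(\inf\Phi)(t)=\sup_{s<t}\inf_{\phi\in\Phi}\phi(s).
\]
It is commutative, integral and completely distributive. Each $\phi$ is the supremum of the step functions that jump from $0$ to $p$ after $s$, where $p<\phi(s)$, and these are totally below $\phi$. Hence
\begin{equation}\label{Dsquare}
\phi^{[2]}(t)=\phi(t/2)\tn\phi(t/2),\qquad\text{and in particular}\qquad k^{[2]}=k.
\end{equation}

\begin{theorem}\label{Delta}
The multiplication of $\Delta_{\tn}$ is continuous, or equivalently $U$ is strict on $\Delta_{\tn}$-relations, if and only if the t-norm $\tn$ is continuous.
\end{theorem}
\begin{proof}
Let $\tn$ be continuous, let $\Phi$ be down-directed with infimum $\phi_0$, and let $s<t$. It suffices to show that $\inf_{\phi\in\Phi}(\phi\ot\psi)(s)\le(\phi_0\ot\psi)(t)$. Choose a real $\varepsilon>0$ with $s+2\varepsilon\le t$. With $n$ ranging over the integers in $[0,s/\varepsilon]$ we have
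\[
(\phi\ot\psi)(s)\le\max_n\ \phi\bigl((n+1)\varepsilon\bigr)\tn\psi(s-n\varepsilon).
\]
Down-directed infima in $[0,1]$ commute with finite maxima and with $\tn$. Moreover $\inf_\phi\phi((n+1)\varepsilon)\le\phi_0((n+2)\varepsilon)$. Therefore
\[
\inf_{\phi\in\Phi}(\phi\ot\psi)(s)\le\max_n\ \phi_0\bigl((n+2)\varepsilon\bigr)\tn\psi(s-n\varepsilon)\le(\phi_0\ot\psi)(t).
\]

Conversely, send $p\in[0,1]$ to the function with value $p$ on $(0,\infty]$. This embedding preserves infima and takes $\tn$ to $\ot$. So if $\ot$ is continuous then $\tn$ is right-continuous in each variable. Being monotone and left-continuous too, it is continuous.
\end{proof}

\section{Continuity of Kan extensions}\label{kan}

The proofs of \cite[Theorems 7.8 and 7.9]{K} use the closedness of $J$ only to obtain the inequality below. So for $T=U$ and pretopological $M$ the lemma already removes the compactness of $J$ from the continuity assertions of both theorems.

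\begin{lemma}\label{half}
Let $(M,\nu)$ be a modular space, and let $l$ be the left Kan extension of a continuous map $d\colon A\to M$ along $J\colon(A,\alpha)\rel(B,\beta)$. Suppose that $J$ is $U$-closed, or that $J$ is $P$-closed and $M$ is pretopological. Then
\[
UJ(\fx,\fy)\ot\beta(\fy,y)\le\nu(d\fx,ly).
\]
\end{lemma}
\begin{proof}
For all $\fx'$ and $x$ we have
\[
\alpha(\fx',x)\ot J(x,y)\le\nu(d\fx',dx)\ot M(dx,ly)\le\nu(d\fx',ly).
\]
This settles the $U$-closed case. In the other case, for $T\in d\fx$, apply $P$-closedness to $S=d^{-1}T$. This gives $UJ(\fx,\fy)\ot\beta(\fy,y)\le\sup_{\fv\ni T}\nu(\fv,ly)$. The infimum of the right-hand side over $T$ is $\nu(d\fx,ly)$.
\end{proof}

Every $\V$-relation into a one-point space is $P$-closed, so a $\V$-category that admits all the extensions in part (b) below is cocomplete. It is thus natural to assume that $M$ is a module. We do not assume that it is $U$-cocomplete.

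\begin{theorem}\label{left}
Let $(M,\nu)$ be a target, and consider left Kan extensions of continuous maps into $M$.
\begin{enumerate}
\item All such extensions along discrete $P$-closed relations are continuous if and only if $M$ satisfies \textup{(N)}.
\item All such extensions along $P$-closed $\V$-relations are continuous if and only if $M$ satisfies \textup{(N)} and \textup{(A)}.
\end{enumerate}
Relations between topological spaces suffice to force both axioms, and $U$-closed ones suffice to force \textup{(A)}.
\end{theorem}
\begin{proof}
Sufficiency. Let $l$ extend $d\colon A\to M$ along $J\colon A\rel B$. Fix $\fy$ and $y$, and put $b=\beta(\fy,y)$. By Lemma~\ref{nbhd} and (N) it is enough to show that $l\fy$ contains each principal downset $\dn w\in\N_b(ly)$. Suppose that it does not, so that $I=\{y'\mid ly'\not\le w\}$ belongs to $\fy$. For $y'\in I$ choose $gy'\in A$ with
\[
d(gy')\cdot J(gy',y')\not\le w,
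\]
and put $f=d\circ g$ and $ay'=J(gy',y')$. We regard $\fy$ as an ultrafilter on $I$. By \eqref{UJ} and Lemma~\ref{half},
\[
\li_\fy a\ot b\le UJ(g\fy,\fy)\ot b\le\nu(f\fy,ly).
\]
Now (A) gives $b\le\nu((f\cdot a)\fy,ly)$. If $J$ is discrete then $a$ is constantly $k$, and this step does not need (A). Hence $\dn w\in(f\cdot a)\fy$. This is absurd, as $f\cdot a$ takes no value in $\dn w$.

Necessity of (N). Put $\N=\N_u(z)$ and suppose that $N_0\in\N$ includes no principal downset that belongs to $\N$. For each $N\in\N$ we have $\dn\sup N\in\N$, so we can choose $hN\le\sup N$ with $hN\notin N_0$. Let $I=\N$, and let $\ii\in UI$ contain the sets $\{N'\mid N'\subseteq N\}$ for all $N\in\N$. With the notation of Example~\ref{test}, take $A=M_{\N,u}$ and $B=I_{\ii,u}$. Let $d$ be the identity on $M$, with $d\omega=z$. It is continuous by Lemma~\ref{nbhd}. Let $J$ be discrete, with $J^\circ N=N$ and $J^\circ\omega=\{\omega\}$.

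The inequality defining $P$-closedness holds for the pairs $(\fy,y)=(\iota y,y)$, because $UJ(\fx,\iota y)\le\sup_{x\in S}J(x,y)$. It holds for $(\ii,\omega)$ because $UJ(\fx,\ii)\ne\bot$ forces $\fx\supseteq\N$. So the extension $l$, which is given by $lN=\sup N$ and $l\omega=z$, is continuous. By \eqref{mono} we get $u\le\nu(l\ii,z)\le\nu(h\ii,z)$. Thus $N_0\in h\ii$, contrary to the choice of $h$.

Necessity of (A). Suppose that $u'=\li_\ii a\ot u$ satisfies $u'\le\nu(f\ii,z)$. Take $A=I_{\ii,u'}$ and $B=I_{\ii,u}$, and extend $f$ to a continuous map $d$ on $A$ by $d\omega=z$. Let $J$ be diagonal, with $J(i,i)=ai$ and $J(\omega,\omega)=k$. Then $UJ$ is diagonal too and $UJ(\ii,\ii)=\li_\ii a$, so $J$ is $U$-closed. The extension is $f\cdot a$ on $I$ and $z$ at $\omega$. Its continuity is the conclusion of (A).
\end{proof}

Combining the theorem with Section~\ref{modules} we obtain the following.

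\begin{corollary}\label{V}
Left Kan extensions of continuous maps into $(\V,\nu^+)$ along discrete $P$-closed relations are always continuous. Moreover the following are equivalent:
\begin{enumerate}
\item the same holds along all $P$-closed $\V$-relations;
\item the same holds along all $U$-closed $\V$-relations between topological spaces;
\item $\ot$ is continuous;
\item $U$ is strict.
\end{enumerate}
They hold for $\V=[0,\infty]$, and they hold for $\V=\Delta_{\tn}$ precisely if $\tn$ is continuous.\qed
\end{corollary}

The hypothesis on $J$ cannot be weakened either. For ordinary relations, converses of this kind go back to Dolecki and Rolewicz \cite{DR}.

\begin{proposition}
Let $J\colon A\rel B$ be a $\V$-relation between spaces, with $A$ topological. If the left Kan extension along $J$ of every continuous map $A\to(\V,\nu^+)$ is continuous, then $J$ is $P$-closed.
\end{proposition}
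\begin{proof}
Fix $S\subseteq A$ and put $d=\delta(S,-)$. If $v\ll\li_\fx d$ then $S^{(v)}\in\fx$, so $v\ot\alpha(\fx,x)\le dx$ by (T). Thus $d$ is continuous. Its extension satisfies $ly'\ge\sup_{x\in S}J(x,y')$ for all $y'$. Hence, if $S\in\fx$,
\[
UJ(\fx,\fy)\ot\beta(\fy,y)\le\li_\fy l\ot\beta(\fy,y)\le ly=\sup_x\delta(S,x)\ot J(x,y).\qedhere
\]
\end{proof}

On the side of right Kan extensions the hypothesis used in \cite{K} turns out to be necessary. This lets us describe the targets for which both halves of the first assertion hold.

\begin{theorem}
Let $(M,\nu)$ be a target. All right Kan extensions of continuous maps into $M$ along $U$-open $\V$-relations are continuous if and only if $M$ is $U$-cocomplete.

If $M$ is normalised, then it has both this property and that of Theorem~\ref{left}(b) if and only if $M$ is dually continuous, its action is continuous and $\nu=\nu^+$.
\end{theorem}
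\begin{proof}
The `if' part of the first statement is \cite[Theorem 7.1]{K}. For the converse fix $\fv\in UM$. Define $J\colon M_{\fv,k}\rel M$ by $J(z,z)=k$ and $J(\omega,z)=\nu(\fv,z)$ for $z\in M$, and by $\bot$ otherwise. It is $U$-open because $k\le UJ(\fv,\fv)$. The right Kan extension $r$ of the identity fixes $M$ and satisfies $\nu(\fv,z)\le M(r\omega,z)$. If $r$ is continuous then $k\le\nu(\fv,r\omega)$, and (M) gives $M(r\omega,z)\le\nu(\fv,z)$. So we can take $m\fv=r\omega$.

The second statement follows from the first, Theorem~\ref{left} and Proposition~\ref{targets}.
\end{proof}

We finish the section with arbitrary modular spaces $M$. A left Kan extension satisfies the \emph{Beck--Chevalley condition} if $k\le\sup_xM(ly,dx)\ot J(x,y)$ for all $y$ \cite[Proposition 2.9]{K}. The next result removes the preservation hypothesis from the continuity assertion of \cite[Theorem 7.9]{K} in two cases. By \eqref{Dsquare} the second case includes every $\Delta_{\tn}$, whether or not $\tn$ is continuous.

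\begin{proposition}
Under the hypotheses of Lemma~\ref{half}, let $l$ satisfy the Beck--Chevalley condition. If $J$ is discrete, or if $\V$ is integral and $k^{[2]}=k$, then $l$ is continuous.
\end{proposition}
\begin{proof}
Let $\bot\neq u\ll k$ and choose $g\colon B\to A$ with $u\le M(ly',dgy')\ot J(gy',y')$ for all $y'$. For $\fy\in UB$ put $v=UM(l\fy,dg\fy)\ot UJ(g\fy,\fy)$. Then $v\ge u$ in the first case and $v\ge u\ot u$ in the second. By Lemma~\ref{half} and (M) we have $v\ot\beta(\fy,y)\le\nu(l\fy,ly)$. Now take the supremum over $u$.
\end{proof}

\begin{example}
In general the preservation hypotheses of \cite[Theorems 7.8 and 7.9]{K} cannot be omitted. Take $\V=M=([-\infty,\infty],\le,+)$, in which $-\infty$ is absorbing, and take $A=B=\mathbb N_{\ii,0}$ with $\ii$ non-principal. Put $dn=-n$ and $d\omega=-\infty$, and let $J$ be diagonal with $J(n,n)=n$ and $J(\omega,\omega)=\infty$. Then $d$ is continuous, $J$ is $U$-closed, $M$ is $U$-cocomplete and the Beck--Chevalley condition holds. But $ln=0$ and $l\omega=-\infty$, so $l$ is not continuous.
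\end{example}

\section{The full maximum theorem}\label{full}

In this section and the next $\V$ is commutative and $M$ is a dually continuous module, for instance $\V$ itself. We call $J\colon A\rel B$ \emph{hemi-continuous} if $J$ is $U$-closed and $J^\circ$ is $U$-open. A map $f\colon(A,\alpha)\to M$ is \emph{upper continuous}, respectively \emph{lower continuous}, if
\[
\ls_\fx f\cdot\alpha(\fx,x)\le fx,\qquad\text{respectively}\qquad fx\cdot\alpha(\fx,x)\le\ls_\fx f.
\]
It is \emph{bicontinuous} if it is both. Upper continuity is continuity into $(M,\nu^+)$. For $\V=\mathsf2$ and $M=[-\infty,\infty]$ these are the classical notions.

To record separately how the constraint and the objective depend on the parameter, we give $B$ two structures $\beta$ and $\beta'$. We write $\beta\ot\beta'$ for their pointwise product, and $\alpha\ot\beta'$ for the structure on $A\times B$ whose value at $(\fw,(x,y))$ is $\alpha(\fw_A,x)\ot\beta'(\fw_B,y)$. An objective that does not depend on the parameter corresponds to $\beta'\equiv k$.

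\begin{definition}
For $J\colon A\rel B$ and $e\colon A\times B\to M$, the \emph{value function} $l$, the \emph{degree of optimality} $R$ and the \emph{solution relation} $J^*$ are given by
\[
ly=\sup_xe(x,y)\cdot J(x,y),\qquad R(x,y)=M\bigl(ly,e(x,y)\bigr),\qquad J^*(x,y)=R(x,y)\ot J(x,y).
\]
\end{definition}

For $\V=\mathsf 2$ this is Berge's solution relation. In general $J^*(x,y)$ is the term that occurs in the Beck--Chevalley condition.

\begin{theorem}\label{main}
Let $J\colon(A,\alpha)\rel(B,\beta)$ be hemi-continuous and let $e\colon(A\times B,\alpha\ot\beta')\to M$ be bicontinuous. Suppose that $J$ is discrete or that the action on $M$ is continuous.
\begin{enumerate}
\item The value function $l\colon(B,\beta\ot\beta')\to M$ is bicontinuous.
\item Suppose that $J\le k$, as is automatic if $J$ is discrete or $\V$ is integral. Let $\fw\in U(A\times B)$ and $y\in B$, and put $b=\beta(\fw_B,y)$ and $b'=\beta'(\fw_B,y)$. Then
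\[
\li_\fw R\ot b\ot b'\ot b'\ot\bigl(\li_\fw J\ot b\bigr)^{[2]}\le\sup_{x}\alpha(\fw_A,x)\ot J^*(x,y).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Upper continuity of $l$. Define $\tilde J\colon A\times B\rel B$ by $\tilde J((x,y),y)=J(x,y)$, and by $\bot$ otherwise. Then $l$ is the left Kan extension of $e$ along $\tilde J$. The value $U\tilde J(\fw,\fy)$ is $\li_\fw J$ if $\fy=\fw_B$ and is $\bot$ otherwise. By \eqref{UJ} and the $U$-closedness of $J$,
\begin{equation}\label{closed}
\li_\fw J\ot\beta(\fw_B,y)\le\sup_x\alpha(\fw_A,x)\ot J(x,y).
\end{equation}
Multiplying by $\beta'(\fw_B,y)$ shows that $\tilde J$ is $U$-closed from $\alpha\ot\beta'$ to $\beta\ot\beta'$. So $l$ is upper continuous by Theorem~\ref{left} and Proposition~\ref{targets}.

Lower continuity of $l$. Fix $\fy$, $y$ and $x$, and let $\fw$ range over the ultrafilters with $\fw_B=\fy$. By \eqref{UJ}, the $U$-openness of $J^\circ$ says that
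\begin{equation}\label{open}
J(x,y)\ot\beta(\fy,y)\le\sup_\fw\alpha(\fw_A,x)\ot\li_\fw J.
\end{equation}
Using this, the lower continuity of $e$ and \eqref{lax}, we find
\begin{align*}
e(x,y)\cdot J(x,y)\cdot\beta(\fy,y)\cdot\beta'(\fy,y)
&\le\sup_\fw\ e(x,y)\cdot\alpha(\fw_A,x)\cdot\beta'(\fy,y)\cdot\li_\fw J\\
&\le\sup_\fw\ \ls_\fw e\cdot\li_\fw J\le\sup_\fw\ \ls_\fw(e\cdot J)\le\ls_\fy l.
\end{align*}
Taking the supremum over $x$ completes the proof of (a).

Part (b). Write $\alpha_x=\alpha(\fw_A,x)$ and $t=\li_\fw R\ot b\ot b'\ot b'$. By the definition of $R$ we have $ly'\cdot R(x',y')\le e(x',y')$ everywhere. So the lower continuity of $l$, then \eqref{lax}, and then the upper continuity of $e$ give
\[
ly\cdot(t\ot\alpha_x)\le\ls_{\fw_B}l\cdot\li_\fw R\cdot(\alpha_x\ot b')\le\ls_\fw e\cdot(\alpha_x\ot b')\le e(x,y)
\]
for every $x$. That is, $t\ot\alpha_x\le R(x,y)$, and therefore
\begin{equation}\label{key}
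t\ot\sup_x\bigl(\alpha_x\ot\alpha_x\ot J(x,y)\bigr)\le\sup_x\alpha_x\ot J^*(x,y).
\end{equation}
Since $J\le k$, the term $\alpha_x\ot\alpha_x\ot J(x,y)$ is above the square of $\alpha_x\ot J(x,y)$. By \eqref{closed} and \eqref{square}, the supremum on the left of \eqref{key} is thus above $(\li_\fw J\ot b)^{[2]}$.
\end{proof}

We now deduce the theorem in Berge's own form, in which the objective is defined on the graph only. For discrete $J$ we give $\Gr J\subseteq A\times B$ the structure that it inherits from the cartesian product:
\[
\gamma\bigl(\fg,(x,y)\bigr)=\alpha(\fg_A,x)\wedge\beta(\fg_B,y).
\]
For $e\colon\Gr J\to M$ we put $ly=\sup_{x\in J^\circ y}e(x,y)$. We put $J^*(x,y)=M(ly,e(x,y))$ on the graph, and $J^*(x,y)=\bot$ off it.

\begin{corollary}\label{graph}
Let $J\colon(A,\alpha)\rel(B,\beta)$ be discrete and hemi-continuous, and let $e\colon(\Gr J,\gamma)\to M$ be bicontinuous. Then $l\colon(B,\beta)\to M$ is bicontinuous, and $J^*$ is $U$-closed with respect to $\alpha$ and $\beta\ot\beta^{[2]}$, that is
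\[
UJ^*(\fx,\fy)\ot\beta(\fy,y)\ot\beta(\fy,y)^{[2]}\le\sup_x\alpha(\fx,x)\ot J^*(x,y).
\]
\end{corollary}
\begin{proof}
Let $Q\colon\Gr J\rel B$ be the discrete relation given by the projection. We first show that $Q$ is hemi-continuous; compare the pullback stability of proper and open maps in \cite{CT13,HST}. Let $b=\beta(\fy,y)$. By \eqref{closed}, each $\fg\in U(\Gr J)$ with $\fg_B=\fy$ satisfies $b\le\sup_{x\in J^\circ y}\alpha(\fg_A,x)$. By \eqref{open}, each $x\in J^\circ y$ satisfies $b\le\sup_{\fg_B=\fy}\alpha(\fg_A,x)$. Binary meets in $\V$ distribute over suprema, so in both inequalities $\alpha(\fg_A,x)$ may be replaced by $\gamma(\fg,(x,y))$. They then say that $Q$ is $U$-closed and that $Q^\circ$ is $U$-open.

Apply Theorem~\ref{main} to $Q$, with $\beta'\equiv k$ and with $e$ as an objective that does not depend on the parameter. Part (a) is the claim about $l$. Given $\fg\in U(\Gr J)$, apply part (b) to its image under $(x,y)\mapsto((x,y),y)$. With $b=\beta(\fg_B,y)$ this gives
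\[
\li_\fg J^*\ot b\ot b^{[2]}\le\sup_{x\in J^\circ y}\gamma\bigl(\fg,(x,y)\bigr)\ot J^*(x,y)\le\sup_x\alpha(\fg_A,x)\ot J^*(x,y).
\]
Only ultrafilters containing $\Gr J$ contribute to the supremum \eqref{UJ} for $UJ^*$, so the claim about $J^*$ follows.
\end{proof}

\begin{example}
For $\V=\mathsf2$ and $M=[-\infty,\infty]$ we have $\beta\ot\beta^{[2]}=\beta$. The corollary then consists of both assertions of Berge's theorem, for arbitrary pseudotopological spaces.

For $\V=M=([0,\infty],\ge,+)$, and in terms of the usual order, $ly$ is the infimum of $e(-,y)$ over $J^\circ y$. On the graph $J^*$ is the \emph{regret} $e(x,y)\ominus ly$, where $\ominus$ is truncated difference. For approach spaces the second assertion reads
\[
\inf_{x\in J^\circ y}\bigl(\alpha(\fg_A,x)+J^*(x,y)\bigr)\le\li_\fg J^*+3\,\beta(\fg_B,y)
\]
for all ultrafilters $\fg$ on $\Gr J$.

For $\V=M=\Delta_{\tn}$ the corollary is a full maximum theorem for probabilistic approach spaces, over any left-continuous t-norm, with the loss given by \eqref{Dsquare}. Theorem~\ref{main} extends it to weighted constraints if $\tn$ is continuous.
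\end{example}

\begin{remark}\label{fkv}
Weighted constraints also account for non-compact feasible sets. Let $A$ and $B$ be ordinary Hausdorff spaces, and let a real-valued cost $c$ and a feasibility relation satisfy the hypotheses of \cite[Theorem 1.4]{FKV}. Take $\V=M=([-\infty,\infty],\le,+)$ and $e\equiv0$, and let $J$ be $-c$ on feasible pairs and $-\infty$ elsewhere. Their $\mathbb{KN}$-inf-compactness makes $J$ $U$-closed and $l$ finite, and their two semi-continuity hypotheses make $J^\circ$ $U$-open. As $e\equiv k$, the instance of (A) that is used in the proof of Theorem~\ref{main}(a) is trivial, so $l$ is continuous. As $\alpha_x\ot\alpha_x=\alpha_x$, the inequalities \eqref{closed} and \eqref{key} show that an ultrafilter of optimal pairs whose parameters converge has an optimal pair as its limit. These are the two continuity statements of that theorem.
\end{remark}

\section{Optimality of the maximum theorem}\label{optimal}

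The first assertion of Corollary~\ref{graph} involves no loss, and one might hope that the same is true of the second. We show that both parts of Theorem~\ref{main} are optimal, for all values of the quantities in them and even among topological spaces. In this section we write $\ot$ as juxtaposition.

\begin{theorem}\label{sharp}
Let $\V$ be integral, let $M=\V$ and let $r,j,b,b'\in\V$. There are topological spaces $(A,\alpha)$, $(B,\beta)$ and $(B,\beta')$, a hemi-continuous $J$, a bicontinuous $e$, an ultrafilter $\fw$ and a point $y$ such that
\[
\li_\fw R\ge r,\qquad\li_\fw J=j,\qquad\beta(\fw_B,y)=b,\qquad\beta'(\fw_B,y)=b',
\]
while $ly=k$, $\li_{\fw_B}l=bb'$ and
\[
\sup_x\alpha(\fw_A,x)\,J^*(x,y)=r\,b\,b'\,b'\,(jb)^{[2]}.
\]
If $j=b'=k$ then $J$ is discrete and $e$ does not depend on the parameter.
\end{theorem}
\begin{proof}
The spaces. Let $B=\{0,1\}$ with $\beta(\iota y,y)=k$, $\beta(\iota1,0)=b$ and $\beta(\iota0,1)=\bot$. Define $\beta'$ in the same way from $b'$. Both are instances of Example~\ref{test}.

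Let $D=\{u\mid u\ll jb\}$, and let $C=UD$ be its Stone--\v Cech compactification. For $\fu\in C$ we write $\li_\fu u$ for the limit of the inclusion $D\to\V$. More generally, for any $f\colon D\to\V$ the map $\fu\mapsto\li_\fu f$ is the continuous extension of $f$ to $C$. Consider the compact Hausdorff space
\[
A=\bigl((C\sqcup\{w\})\times\{0,1\}\bigr)\sqcup\{p\},
\]
and let $\xi\colon UA\to A$ be its limit map. For $x\in A$, $s\in C\sqcup\{w\}$ and $\fu\in C$ put
\[
\bar A(x,x)=k,\qquad\bar A\bigl((s,1),(s,0)\bigr)=b,\qquad\bar A\bigl(p,(\fu,0)\bigr)=\li_\fu u,
\]
and let $\bar A$ be $\bot$ otherwise. No two of the non-identity arrows are composable, so $\bar A$ is a $\V$-category structure. It is continuous on each of three disjoint closed subsets of $A\times A$ and is $\bot$ elsewhere. By \eqref{UJ} we therefore have $U\bar A(\fx,\fx')\le\bar A(\xi\fx,\xi\fx')$. As in \cite{Tholen}, put $\alpha(\fx,x)=\bar A(\xi\fx,x)$. This structure is topological, since
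\[
U\alpha(\mathfrak X,\fx)\,\alpha(\fx,x)=U\bar A\bigl((U\xi)\mathfrak X,\fx\bigr)\,\bar A(\xi\fx,x)\le\bar A(\xi\mu\mathfrak X,\xi\fx)\,\bar A(\xi\fx,x)\le\alpha(\mu\mathfrak X,x).
\]

The constraint. Put $J((s,i),i)=k$ and $J(p,1)=j$, and let $J$ be $\bot$ otherwise. As $J$ is locally constant, $UJ(\fx,\iota y)=J(\xi\fx,y)$. So for hemi-continuity only the pair $(\iota1,0)$ needs checking. There $J^\circ$ is $U$-open because $\bar A((s,1),(s,0))=b$. For the $U$-closedness of $J$ we use the same equation together with $jb=\sup D=\sup_\fu\bar A(p,(\fu,0))$.

The objective. Put $t_1=rbb'$ and $t_0=t_1b'$. For $i,y\in\{0,1\}$ define
\[
e\bigl((w,i),y\bigr)=b^i(b')^y,\qquad e(p,y)=t_y,\qquad e\bigl((\fu,i),y\bigr)=\li_\fu(t_yu),
\]
where a zeroth power is $k$. This map is continuous for the compact Hausdorff topologies. So it is bicontinuous provided that, whenever one variable moves along an arrow of weight $v$ in $\bar A$ or $\beta'$, the two values of $e$ can be named $z$ and $z'$ in such a way that $zv\le z'\le z$. This is clear for the arrows that involve only $w$ or only $p$, and for $(\fu,1)\to(\fu,0)$. For the remaining ones, \eqref{lax} gives
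\[
t_y\li_\fu u\le\li_\fu(t_yu)\le t_y\qquad\text{and}\qquad\li_\fu(t_1u)\,b'\le\li_\fu(t_0u)\le\li_\fu(t_1u).
\]

The values. We have $l0=k$ and $l1=bb'$, attained at $(w,0)$ and $(w,1)$. Take $\fw=\iota(p,1)$ and $y=0$. Then $\li_\fw J=j$ and $\li_\fw R=(bb'\multimap rbb')\ge r$. Since $R(-,0)=e(-,0)$,
\[
\sup_x\alpha(\iota p,x)\,J^*(x,0)=\sup_{\fu\in C}\ \li_\fu u\ \li_\fu(t_0u).
\]
By \eqref{lax} each term on the right is below $\li_\fu(t_0uu)\le t_0(jb)^{[2]}$. The terms with $\fu$ principal already have supremum $t_0(jb)^{[2]}$, which is the required value. The last claim of the theorem is clear from the definitions.
\end{proof}

\begin{corollary}
Let $\V$ be integral and let $F\colon\V\to\V$ be any map. The solution relation of Corollary~\ref{graph} is always $U$-closed with respect to $\alpha$ and $F\circ\beta$ if and only if $F(b)\le b\,b^{[2]}$ for all $b$. In particular it is always $U$-closed with respect to $\alpha$ and $\beta$ if and only if $\ot=\wedge$.
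\end{corollary}
\begin{proof}
The `if' part of the first statement is Corollary~\ref{graph}. For the converse take $r=j=b'=k$ in the theorem. Then $e$ factors through $A$, so it is bicontinuous on the graph, and $J^*(p,1)=k$. Closedness now gives $F(b)\le b\,b^{[2]}$.

If $\ot=\wedge$ then $b\,b^{[2]}=b$. Conversely $b\le b\,b^{[2]}$ implies $b\le bb$. If this holds for all $b$ then $u\wedge v\le(u\wedge v)(u\wedge v)\le uv\le u\wedge v$.
\end{proof}

Thus the constant $3$ for approach spaces cannot be lowered. For the powerset monad the second assertion fails already when $\V=\mathsf 2$, so it cannot be proved for all the monads considered in \cite{K}.

\begin{example}\label{closure}
Let $B=\{1,2,3\}$ be the closure space in which every subset but $\{1,2\}$ is closed. Let $A=\{x_1,x_2,x_2',x_3,x_3'\}$, and call $S\subseteq A$ closed if
\[
x_1,x_2\in S\ \Longrightarrow\ x_3\in S\qquad\text{and}\qquad x_1,x_2'\in S\ \Longrightarrow\ x_3,x_3'\in S.
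\]
Let $J$ relate each point to its index. Then $J$ takes closed sets to closed sets, and $J^\circ\overline T\subseteq\overline{J^\circ T}$ for all $T\subseteq B$. So $J$ is $P$-closed and $J^\circ$ is $P$-open in the sense of \cite{K}. Define an objective by $dx_1=dx_3=0$, $dx_3'=1$ and $dx_2=dx_2'=2$. All its sublevel and superlevel sets are closed, and so are those of $l$. The solutions are all the points but $x_3$. Hence $J^*$ takes the closed set $\{x_1,x_2,x_3\}$ to $\{1,2\}$, which is not closed.
\end{example}

\section{The extreme value theorem}\label{extreme}

It remains to ask whether solutions exist, in the sense that $k\le\sup_xJ^*(x,y)$. This is the Beck--Chevalley condition. For maps into $\V$ it is derived in \cite[Theorem 8.2]{K} from four hypotheses. The fourth of these is, given the first, equivalent to the conclusion, and it is verified there for $[0,\infty]$ and for two t-norms. We show that the first three suffice, for every $\V$ and with any normalised $M$ in place of $\V$. The ultrafilter in the proof is the one used in \cite{K}.

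A discrete relation $J$ is \emph{$U$-compact} if $k\le\sup_{x\in J^\circ y}\alpha(\fx,x)$ whenever $J^\circ y\in\fx$. Discrete $U$-closed relations are $U$-compact, as one sees by taking $\fy=\iota y$.

\begin{theorem}
Let $(M,\nu)$ be a normalised modular space, let $d\colon A\to M$ be continuous, and let $J\colon A\rel B$ be discrete and $U$-compact. Suppose that each set $d(J^\circ y)$ is up-directed. Then the left Kan extension $l$ of $d$ along $J$, if it exists, satisfies the Beck--Chevalley condition.
\end{theorem}
\begin{proof}
Fix $y$ and put $D=d(J^\circ y)$. As $D$ is up-directed, some ultrafilter $\fx$ contains the sets $\{x\in J^\circ y\mid z\le dx\}$ for all $z\in D$. By \eqref{mono} and normality, $\nu(d\fx,z')\le\nu(\iota z,z')=M(z,z')$ for all $z\in D$ and $z'\in M$. Hence $\nu(d\fx,z')\le\inf_{z\in D}M(z,z')=M(ly,z')$, and so
\[
k\le\sup_{x\in J^\circ y}\alpha(\fx,x)\le\sup_{x\in J^\circ y}\nu(d\fx,dx)\le\sup_{x\in J^\circ y}M(ly,dx).\qedhere
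\]
\end{proof}

Applied to the relation $Q$ in the proof of Corollary~\ref{graph}, the theorem shows that $k\le\sup_xJ^*(x,y)$ for all $y$, provided that the sets $\{e(x,y)\mid x\in J^\circ y\}$ are up-directed. If $M$ is a chain, this asks only that each parameter admits a feasible choice.

\end{document}
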